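# Sequential measurement forces Jordan structure in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every convex σ-sequential effect algebra is the unit interval of a monotone σ-complete JB-algebra. This was previously known in finite dimensions, and in infinite dimensions under two additional axioms. The main step is an analogue of the Koecher–Vinberg theorem without self-duality: a spectral order unit space with a homogeneous cone and no summand of type I₂ is dense in a JB-algebra. An example shows that type I₂ must be excluded from this second statement. As a consequence we characterize, without an enveloping algebra, the norm-complete synaptic algebras that have no abelian projections.

## 1. Introduction

Foulis [F] introduced synaptic algebras to tie together Jordan algebras, spectral order unit spaces, convex effect algebras and orthomodular lattices. In his definition the Jordan product comes from an enveloping associative algebra, which has no operational meaning, and the other structures are derived from it. We go in the opposite direction and derive the Jordan product from the order and from measurement.

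**Conventions.** Order unit spaces are Archimedean but need not be complete. We identify $\lambda\in\mathbb R$ with $\lambda1$, put $x'=1-x$, and write $x\gg0$ if $x\ge\varepsilon$ for some $\varepsilon>0$. A space $V$ is *homogeneous* if its group $\operatorname{Aut}V$ of linear order automorphisms is transitive on $\{x\gg0\}$. JB-algebras are unital, and $Q_ax=2a\circ(a\circ x)-a^2\circ x$.

A convex effect algebra is the interval $[0,1]$ of an ordered vector space with order unit [GP]. It is a *σ-sequential effect algebra* (σ-SEA) in the sense of Gudder and Greechie [GG] if it has a binary operation $\&$, read "measure $a$, then $b$", with the following properties. Here $a\mid b$ means $a\&b=b\&a$.

1. $a\&(b+c)=a\&b+a\&c$ whenever $b+c\le1$, and $1\&a=a$.
2. If $a\&b=0$, then $b\&a=0$.
3. If $a\mid b$, then $a\mid b'$ and $a\&(b\&c)=(a\&b)\&c$ for all $c$.
4. If $c\mid a$ and $c\mid b$, then $c\mid a\&b$, and also $c\mid a+b$ when $a+b\le1$.
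5. Every decreasing sequence $(b_n)$ has an infimum $b$, and $a\&b=\inf_n a\&b_n$. If $a\mid b_n$ for all $n$, then $a\mid b$.

It is *normal* if axiom 5 holds for all decreasing nets.

### Previous results

Van de Wetering showed that convex σ-SEAs have spectral decompositions and homogeneous cones [W1]. He then proved that a *finite-dimensional* order unit space with a continuous sequential product is a Euclidean Jordan algebra [W2].

In infinite dimensions he obtained a JB-algebra under two further assumptions on idempotents $p,q$ and states $\omega$ [W2; W4, §5.2.1]:

- the product is *compressible*: $\omega(p)=1$ implies $\omega(p\&a)=\omega(a)$;
- the product is *quadratic*: $q\&(p\&q)=(q\&p)\&(q\&p)$.

He remarks in [W4] that these properties might hold automatically. Westerbaan, Westerbaan and van de Wetering [WWW] split every normal sequential effect algebra into a complete Boolean algebra, a convex part and a "purely almost-convex" part, leaving the convex part unidentified. Jenčová and Pulmannová [JP] also list the relation between convex sequential effect algebras and JB-algebras as a subject for further work.

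Other characterizations of JB-algebras assume some form of symmetry. This may be self-duality (Koecher–Vinberg, and [Ch] in Hilbert space), an identity between compressions [IS; AS, Ch. 9; JP], or a gauge-reversing bijection of the open cone [RT].

### New results

**Theorem A.** *Every convex σ-SEA is the unit interval of a monotone σ-complete JB-algebra, in which $a\&a=a^2$ for all effects $a$ and $p\&b=Q_pb$ for all idempotents $p$. Conversely, the unit interval of every monotone σ-complete JB-algebra is a convex σ-SEA.*

No continuity in the first variable is assumed. In particular, the product is always compressible and quadratic. The convex part in [WWW] is the unit interval of a monotone complete JB-algebra, and of a JBW-algebra if its normal states separate points.

Spectral order unit spaces are recalled in Section 2. A projection is *abelian* if its subprojections commute with each other, and *central* if it commutes with all projections. A *summand of type I₂* is a nonzero central projection $\ell$ that is the sum of two abelian projections having a common complement in the lattice of projections below $\ell$.

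**Theorem B.** *Let $V$ be a homogeneous spectral order unit space with no summand of type I₂. Then the completion of $V$ is a JB-algebra with the given unit, order and norm, and the compressions are the maps $Q_p$.*

**Theorem C.** *There is a complete homogeneous spectral order unit space that is not order isomorphic to a JB-algebra.*

So, as in Gleason's theorem, type I₂ is a real exception in Theorem B.

**Corollary D.** *A complete spectral order unit space with no nonzero abelian projection is isomorphic to a synaptic algebra if and only if it is homogeneous.*

Sections 2–5 prove Theorem B. Sections 6 and 7 treat type I₂ using the sequential product, which gives Theorem A. Section 8 proves Theorem C and Corollary D.

## 2. Spectral spaces

We call an order unit space $V$ *spectral* if it has a set $\mathcal P\subseteq[0,1]$ of *projections*, containing $0$ and closed under $p\mapsto p'$, and positive idempotent linear maps $U_p$ for $p\in\mathcal P$, called *compressions*, such that:

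- **(P1)** $U_p1=p$, and for $a\ge0$ we have $U_pa=a\iff U_{p'}a=0\iff a\le\|a\|p$.
- **(P2)** If $p,q,r\in\mathcal P$ and $p+q+r\le1$, then $p+q\in\mathcal P$ and $U_{p+q}U_{q+r}=U_q$.
- **(P3)** For each $a\ge0$ there is a least projection $\lceil a\rceil$ with $a\le\|a\|\lceil a\rceil$.
- **(P4)** Each $x\in V$ has a *resolution*: an increasing family of projections $(t_\lambda)_{\lambda\in\mathbb R}$ with
$$x=U_{t_\lambda}x+U_{t_\lambda'}x,\qquad U_{t_\lambda}x\le\lambda t_\lambda,\qquad U_{t_\lambda'}x\ge\lambda t_\lambda'.$$

The spectral order unit spaces of Foulis and Pulmannová [FP] have these properties. So do all synaptic algebras [F, §8].

We record some routine consequences. Put $V_p=U_pV$, and write $p\perp q$ for $p\le q'$. An element $a\ge0$ lies in $V_p$ iff it is below a multiple of $p$, and $U_pa=0$ iff $p\perp\lceil a\rceil$. The set $\mathcal P$ is an orthomodular lattice, with $p\vee q=\lceil p+q\rceil$.

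Projections $p,q$ *commute* if $q=(q\wedge p)+(q\wedge p')$. In that case (P2) gives $U_pU_q=U_qU_p=U_{p\wedge q}$. Comparable projections commute, and so do orthogonal ones.

The *Sasaki map*
$$\sigma_k(r)=\lceil U_kr\rceil=k-(k\wedge r')$$
satisfies $u\perp\sigma_k(r)\iff u\perp r$ for projections $u\le k$. Hence it preserves joins.

In (P4), take $\lambda_0<\dots<\lambda_n$ with $\lambda_0<-\|x\|$ and $\lambda_n>\|x\|$, and put $u_i=t_{\lambda_i}-t_{\lambda_{i-1}}$. Then
$$x=\sum U_{u_i}x,\qquad \lambda_{i-1}u_i\le U_{u_i}x\le\lambda_iu_i.$$
Thus $x$ is a norm limit of *simple* elements $\sum\lambda_iu_i$, where the $u_i$ are projections with sum $1$. Likewise, every element of $V_k^+$ is a limit of positive combinations of subprojections of $k$. For central $c$ it follows that $U_c+U_{c'}=I$.

We also need the following fact.

**(2.1)** *If $x\in V_s$ and $x\not\le0$, then $U_rx\ge\varepsilon r$ for some $\varepsilon>0$ and some nonzero projection $r\le s$.*

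Indeed, $y=x+\|x\|s$ lies in $V_s^+$ and $\|y\|>\|x\|$. Take $r=t_\lambda'$ from a resolution of $y$, with $\|x\|<\lambda<\|y\|$.

**From here to the end of Section 5, $V$ is spectral and homogeneous.**

**Lemma 1.** *Each $g\in\operatorname{Aut}V$ induces a lattice automorphism $\hat g$ of $\mathcal P$ with $gV_p^+=V_{\hat gp}^+$. The element $gp$ lies between two positive multiples of $\hat gp$.*

*Proof.* Put $a=gp$ and $K=\|g^{-1}\|$. The face $gV_p^+$ is generated by $a$, and each of its elements $b$ satisfies $b\le K\|b\|a$. Let $(t_\lambda)$ be a resolution of $a$. For $\lambda>0$ we have $\lambda t_\lambda'\le a$, and hence $t_\lambda'\le Ka$.

If $0<\lambda<\mu<1/K$, then $u=t_\mu-t_\lambda$ satisfies $u\le KU_ua\le K\mu u$, so $u=0$. Thus $t_\lambda$ has a constant value $t$ on $(0,1/K)$, and $U_ta=0$. Therefore $\lambda t'\le a\le\|a\|t'$ for small $\lambda>0$. Put $\hat gp=t'$. The map $\hat g$ preserves order, and so does its inverse, which is induced by $g^{-1}$. ∎

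For projections $e,f$, write $e\pitchfork f$ if $e+f\gg0$ and $e\wedge f=0$.

**Lemma 2.**

(a) *If $e+f\gg0$, then $e\pitchfork f_0$ for some projection $f_0\le f$.*

(b) *If $e\pitchfork f$, then $\hat gf=(\hat ge)'$ for some $g\in\operatorname{Aut}V$.*

(c) *If $e\pitchfork f$, $k\ge e$ and $u\le f$, then $e+(k\wedge f)\ge\varepsilon k$ for some $\varepsilon>0$, and $(u\vee e)\wedge f=u$.*

*Proof.* Choose $g$ with $g(e+f)=1$. Then $ge\le1$, so $ge\le\hat ge$ and $(\hat ge)'\le gf$. Hence $(\hat ge)'\le\hat gf$, and $f_0=\hat g^{-1}((\hat ge)')$ proves (a).

If $e\wedge f=0$, then $\hat gf-(\hat ge)'\le\hat gf\wedge\hat ge=0$, which proves (b). Part (c) is clear when $f=e'$, and follows in general from (b) and Lemma 1. ∎

Write $s\lhd e$ if $s'+e\gg0$. This relation persists when $s$ decreases or $e$ increases. Since $s'+e\le2s'+\sigma_e(s)$, we have
$$s\lhd e\ \Longrightarrow\ \sigma_e(s)\pitchfork s'.\tag{2.2}$$

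The next lemma takes the place of the compressibility axiom.

**Lemma 3.** *If $s\not\perp e$, then $r\lhd e$ for some nonzero projection $r\le s$.*

*Proof.* Let $(t_\lambda)$ be a resolution of $a=s'+e$, and let $0<\lambda<1$. Then
$$1\le a+s\le\lambda+\|a\|t_\lambda'+s.$$
By Lemma 2(a) there is $s_\lambda\le s$ with $t_\lambda'\pitchfork s_\lambda$. Since $a\ge\lambda t_\lambda'$, we get $(s-s_\lambda)'+e=a+s_\lambda\gg0$. We are done unless $s_\lambda=s$ for every $\lambda\in(0,1)$.

In that case, for $0<\lambda<\mu<1$, apply Lemma 2(c) to $t_\mu'\pitchfork s$ with $k=t_\lambda'$. As $t_\lambda'\wedge s=0$, it gives $t_\lambda'=t_\mu'$. So $t_\lambda$ has a constant value $t$ on $(0,1)$, and $U_ta=0$. This means $t\le s$ and $t\perp e$. But $s-t\le s\wedge t'=0$, so $s\perp e$, a contradiction. ∎

## 3. An identity forced by three outcomes

**Lemma 4.** *Let $\Phi:V_k\to V_k$ be positive and linear, with $\Phi u\in V_u$ for all projections $u\le k$. If $\alpha k\le\Phi k\le\beta k$, then $\alpha a\le\Phi a\le\beta a$ for all $a\in V_k^+$. If $\alpha>0$, then $\Phi$ has dense range.*

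*Proof.* We have $U_u\Phi k=U_u\Phi u+U_u\Phi(k-u)=\Phi u$. This gives the inequalities for projections, and then for all $a$ by approximation. If $\alpha>0$, then $\|I-\Phi/\beta\|\le1-\alpha/\beta<1$, and the Neumann series shows that the range is dense. ∎

**Lemma 5.** *If $e\pitchfork f'$, there are $\alpha,\beta>0$ and a positive linear map $J:V_f\to V_e$ with dense range such that $\alpha a\le U_fJa\le\beta a$ for all $a\in V_f^+$.*

*Proof.* Choose $g$ with $\hat g(f')=(\hat ge)'$, and put $J=g^{-1}U_{\hat ge}\,g$. For every projection $k\ge f'$ we have
$$JV_k\subseteq V_{k\wedge e},\qquad U_fV_k\subseteq V_{k\wedge f}.$$
Taking $k=u\vee f'$ and using Lemma 2(c), we get $U_fJu\in V_u$ for $u\le f$, and $JU_fu\in V_u$ for $u\le e$.

Moreover, $U_fe=U_f(e+f')$ dominates a positive multiple of $f$, and $Jf=J1$ dominates a positive multiple of $e$. So Lemma 4 applies with $\alpha>0$ both to $U_fJ$ on $V_f$ and to $JU_f$ on $V_e$. ∎

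**Lemma 6.** *Let $e\perp f$, $b\in V_{e+f}^+$ and $u\in\mathcal P$. If $U_ub=0=U_uU_eb$, then $U_uU_fb=0$.*

*Proof.* Put $a=\lceil U_eb\rceil$ and $k=a\vee\lceil b\rceil\le e+f$. Then $k\perp u$. Also $U_{e-a}b=U_{e-a}U_eb=0$, so $k\perp e-a$. Hence $k-a\le f$, and
$$U_fb\le\|b\|U_fk=\|b\|(k-a).$$
The right side is annihilated by $U_u$. ∎

For $s\ne0$, a *pure state at $s$* is a functional $\omega=\omega_0U_s$, where $\omega_0$ is an extreme state of $(V_s,s)$. Such states exist by the Krein–Milman theorem.

**Proposition 7.** *Let $e\perp f$, $s\lhd e$ and $s\lhd f$, and let $\omega$ be a pure state at $s\ne0$. On $V_{s'\wedge(e+f)}$, the functionals $\omega U_e$ and $\omega U_f$ are nonzero and are positive multiples of each other.*

*Proof.* Put
$$e_0=\sigma_e(s),\qquad f_0=\sigma_f(s),\qquad \ell=e_0+f_0,\qquad t=\ell\wedge s'.$$
Since $s\perp e-e_0$, (P2) gives $U_sU_e=U_sU_{e_0}$. Likewise $U_sU_f=U_sU_{f_0}$. Also $s'\wedge(e+f)=t+(e+f-\ell)$, so $U_\ell$ maps $V_{s'\wedge(e+f)}$ onto $V_t$. It therefore suffices to compare $\omega_0M$ and $\omega_0N$, where
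$$M=U_sU_{e_0}|_{V_t},\qquad N=U_sU_{f_0}|_{V_t}.$$

By (2.2), $e_0\pitchfork s'$ and $f_0\pitchfork s'$. Lemma 2(c) gives $f_0+t\ge\varepsilon\ell$. As $e_0'=f_0+\ell'$ and $t\wedge e_0'=t\wedge f_0=0$, we have $t\pitchfork e_0'$.

Lemma 5 now supplies maps $V_s\to V_{e_0}\to V_t$. Their composite $\Psi$ is positive, has dense range, and satisfies $\alpha a\le M\Psi a\le\beta a$ on $V_s^+$ for some $\alpha,\beta>0$.

Let $u\le s$ be a projection. Then $U_{s-u}\Psi u=0$ and $U_{s-u}U_{e_0}\Psi u=0$. Lemma 6 gives $U_{s-u}N\Psi u=0$, so $N\Psi u\in V_u$. By Lemma 4, $N\Psi$ is dominated on $V_s^+$ by a multiple of the identity.

Since $\omega_0$ is extreme, it follows that $\omega_0M\Psi=\lambda\omega_0$ and $\omega_0N\Psi=\mu\omega_0$, with $\lambda>0$ and $\mu\ge0$. Hence $\omega_0M\ne0$, and by density $\omega_0N=(\mu/\lambda)\,\omega_0M$. By symmetry $\omega_0N\ne0$. ∎

Put $A_p=U_p-U_{p'}$. Note that $\|A_p\|\le1$.

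**Proposition 8.** *Let $p_1,p_2,p_3$ be projections with sum $1$, let $s\lhd p_i$ for each $i$, and let $\omega$ be a pure state at $s\ne0$. Then $\omega A_{p_1}$ vanishes on $V_{s'}$.*

*Proof.* Since also $s\lhd p_i'$, Proposition 7 gives numbers $z_i>0$ with $\omega U_{p_i'}=z_i\,\omega U_{p_i}$ on $V_{s'}$.

For $i\ne j$ it also gives $b\in V_{s'\wedge(p_i+p_j)}$ with $\omega U_{p_i}b\ne0$. For this $b$ we have $U_{p_i'}b=U_{p_j}b$ and $U_{p_j'}b=U_{p_i}b$. Therefore $z_iz_j=1$. The three equations $z_1z_2=z_2z_3=z_3z_1=1$ force $z_1=1$. ∎

## 4. Constructing the Jordan product

Consider the identity
$$U_sA_pU_{s'}=0\qquad\text{for all }p,s\in\mathcal P.\tag{E}$$
The next argument follows the order-derivation method of Iochum and Shultz [IS] and Alfsen and Shultz [AS, Ch. 9], also used in [W2]. We give it in full because our hypotheses are weaker.

**Proposition 9.** *If (E) holds, then the completion $\overline V$ is a JB-algebra with the given unit, order and norm. In it, $(\sum\lambda_iu_i)^2=\sum\lambda_i^2u_i$ for simple elements, and $U_p=Q_p$.*

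*Proof.* Extend all operators to $\overline V$. Let $\nu(y)$ be the largest real number with $\nu(y)\le y$, and let $|\tau|<1$.

Suppose that $y$ is simple with $\lambda=\nu(y)<0$. There is a projection $s\ne0$ with $y-\lambda\in V_{s'}$. By (E),
$$U_s(y-\tau A_py)=\lambda(s-\tau U_sA_p1)\le\lambda(1-|\tau|)s.$$
Thus $\nu(y-\tau A_py)\le(1-|\tau|)\nu(y)$. By continuity this holds for every $y\in\overline V$ with $\nu(y)<0$. So $(I-\tau A_p)^{-1}$ is positive. Hence $e^{tA_p}=\lim_n(I-tA_p/n)^{-n}$ is positive for all real $t$.

Let $D=[A_p,A_q]$. By the commutator product formula, $e^{tD}$ is positive for all real $t$. Put $z=D1$. By (E),
$$U_pz=U_pA_q1-U_pA_q(p-p')=2U_pA_qp'=0,\qquad U_{p'}z=-2U_{p'}A_qp=0.$$
So $A_pz=0$, and by symmetry $A_qz=0$. Hence $Dz=0$, and $1+tz=e^{tD}1\ge0$ for all real $t$. This forces $z=0$. With $T_p=\frac12(I+A_p)$, the equation $z=0$ reads
$$T_pq=T_qp.$$

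For $x=\sum\lambda_ip_i\in\operatorname{span}\mathcal P$, put $T_x=\sum\lambda_iT_{p_i}$. This is well defined, because $T_xq=T_qx$ for all $q\in\mathcal P$. Moreover $T_xy=T_yx$ on $\operatorname{span}\mathcal P$.

A simple $y$ with $\|y\|\le1$ is a convex combination of elements $2q-1$, and $T_{2q-1}=A_q$. Hence $\|T_xy\|=\|T_yx\|\le\|x\|\|y\|$ for simple $y$, and by density for all $y$. So $x\circ y=T_xy$ extends to a commutative bilinear product on $\overline V$, with unit $1$ and $\|x\circ y\|\le\|x\|\|y\|$.

For simple $x=\sum\lambda_iu_i$, (P2) shows that $x^2=\sum\lambda_i^2u_i$ and that the $T_{u_i}$ commute. Therefore
$$[T_x,T_{x^2}]=0,\qquad x^2\ge0,\qquad\|x^2\|=\|x\|^2.$$
These statements extend to all $x$ by continuity. The first is the Jordan identity, and the second gives $\|x^2\|\le\|x^2+y^2\|$. So $\overline V$ is a JB-algebra.

Its cone of squares is closed and contains the positive simple elements, so it equals $\overline V^+$. Finally, $Q_p=2T_p^2-T_p=U_p$. ∎

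## 5. Proof of Theorem B

Theorem B follows from Proposition 9 and the next result.

**Proposition 10.** *Suppose that (E) fails. Then there are orthogonal projections $e,f$ with $\ell=e+f$ central, a nonzero projection $s\le\ell$, an element $b\in V_{\ell-s}$ and $\varepsilon>0$ such that, with $t=\ell-s$:*

(i) *$U_s(U_e-U_f)b\ge\varepsilon s$;*

(ii) *$t\wedge e=t\wedge f=0$, $t+e\ge\varepsilon\ell$ and $t+f\ge\varepsilon\ell$;*

(iii) *every subprojection of $e$ has the form $c\wedge e$ with $c$ central, and similarly for $f$.*

*In particular, $\ell$ is a summand of type I₂.*

*Proof.* By (2.1), after a change of sign if necessary, there are projections $p$ and $s\ne0$, an element $b$ and $\varepsilon>0$ with
$$b\in V_{s'},\qquad U_sA_pb\ge\varepsilon s.\tag{5.1}$$
Every nonzero projection $r\le s$ inherits (5.1). No such $r$ is orthogonal to $p$ or to $p'$, since then $U_rA_pb=\pm U_rb=0$. Using Lemma 3 twice, we may assume that $s\lhd p$ and $s\lhd p'$.

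Put $e=\sigma_p(s)$, $f=\sigma_{p'}(s)$ and $\ell=e+f$. Then $\ell'=(p\wedge s')+(p'\wedge s')\le s'$, so $s\le\ell$. By (2.2), $e\pitchfork s'$ and $f\pitchfork s'$. Applying $U_\ell$ gives (ii), after decreasing $\varepsilon$. By (P2),
$$U_sA_p=U_s(U_e-U_f)=U_sA_e=-U_sA_f.\tag{5.2}$$
Replacing $b$ by $U_\ell b$ gives (i). Note also that $\sigma_{e'}(r)=\sigma_{p'}(r)$ for $r\le s$.

*Claim 1. Every subprojection of $f$ equals $\sigma_{p'}(r)$ for some $r\le s$, and commutes with every subprojection of $e'=f+\ell'$. The same holds with $(e,p)$ and $(f,p')$ interchanged.*

Let $p_2,p_3$ be any projections with $p_2+p_3=e'$. No nonzero $r\le s$ satisfies both $r\lhd p_2$ and $r\lhd p_3$. Otherwise, since $r\lhd e$, Proposition 8 would contradict (5.1) and (5.2).

By Lemma 3, each nonzero subprojection of $s$ therefore has a nonzero subprojection orthogonal to $p_2$ or to $p_3$. By orthomodularity, $r=(r\wedge p_3')\vee(r\wedge p_2')$ for all $r\le s$. Hence
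$$\sigma_{e'}(r)=\sigma_{e'}(r\wedge p_3')+\sigma_{e'}(r\wedge p_2'),$$
where the two summands lie below $p_2$ and $p_3$ respectively. So $\sigma_{e'}(r)$ commutes with $p_2$.

If $p_2\le f$, take $r=s$ and apply $U_{p_2}$. This gives $p_2=\sigma_{e'}(s\wedge p_3')$, and the claim follows.

*Claim 2. The projection $\ell$ is central.*

Suppose that $q$ does not commute with $\ell$. Then $q-(q\wedge\ell)-(q\wedge\ell')$ is nonzero and has no nonzero subprojection orthogonal to $\ell$ or to $\ell'$. By Lemma 3 it contains a projection $w\ne0$ with $w\lhd\ell'$ and with $w\lhd e$ or $w\lhd f$. Say $w\lhd e$.

Put $k=w'\wedge(e+\ell')$. Proposition 7 gives $U_wU_eU_k\ne0$. But $e$ commutes with $k$ by Claim 1, so $U_wU_eU_k=U_wU_{e\wedge k}=0$. This contradiction proves the claim.

The whole argument applies to any nonzero $r\le s$ in place of $s$. So $c=\sigma_p(r)+\sigma_{p'}(r)$ is central, with $c\wedge e=\sigma_p(r)$ and $c\wedge f=\sigma_{p'}(r)$. Together with Claim 1, this proves (iii). ∎

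## 6. Cones with translations along every chord

For an order unit space $W$ of dimension at least two, let $\mathcal A$ be the set of $p\in[0,1]$ for which neither $p\gg0$ nor $p'\gg0$. Every $x\in W$ equals $\lambda p+\mu p'$ for some $p\in\mathcal A$ and $\lambda\ge\mu$. If $x\ge0$, then $\lambda=\|x\|$ and $\mu\ge0$.

**Proposition 11.** *Suppose that for all $p\in\mathcal A$ and $\alpha,\beta>0$ there is $g\in\operatorname{Aut}W$ with $gp=\alpha p$ and $g(p')=\beta p'$. Then one of the following holds.*

- **(S)** *Every $r\gg0$ with $\|r\|>\frac12$ is a sum of two elements with these same two properties.*
- **(T)** *For each $p\in\mathcal A$ there is a unique state $\omega_p$ with $\omega_p(p)=1$, and $\omega_p(q)=\omega_q(p)=\omega_{p'}(q')$ for all $p,q\in\mathcal A$.*

*Proof.* The hypothesis makes $W$ homogeneous.

**Step 1. For $p,q\in\mathcal A$ there are $g_n\in\operatorname{Aut}W$ with $g_np\to q$ and $g_n1\to1$.**

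This is clear if $W\cong\mathbb R^2$. Otherwise fix a three-dimensional subspace $W_0$ containing $1,p,q$. We use a version of Hopf's argument with asymptotic geodesics.

A *chord* is a pair $(x,y)$ of boundary points of $W^+$ with $x+y\gg0$. Every chord is the image under an automorphism of a pair $(u,u')$ with $u\in\mathcal A$. So its two entries can be rescaled independently by automorphisms.

Write $(x,y)\sim(u,v)$ if $g_nx\to u$ and $g_ny\to v$ for some automorphisms $g_n$. The inverses $g_n^{-1}$ are then uniformly bounded, because $g_n(x+y)\to u+v\gg0$. It follows that $\sim$ is an equivalence relation on chords, with relatively closed classes.

Call a boundary point $x$ of $W_0^+$ *smooth* if the positive functionals on $W_0$ that vanish at $x$ form a single ray $\mathbb R_+\varphi$. We claim that if $x$ is smooth, then any two chords $(x,y)$ and $(x,z)$ in $W_0$ are equivalent.

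Rescale $z$ so that $\varphi(z)=\varphi(y)>0$. By compactness of the state space of $W_0$, for each $\delta>0$ there is $M$ with
$$\pm(y-z)\le\delta y+Mx.$$
Choose automorphisms $g_n,h_n$ that fix $x$, with $g_ny=ny$ and $h_nz=z/n$. Applying $g_n/n$ gives
$$\pm(y-g_nh_nz)\le\delta y+Mx/n.$$
Thus $g_nh_nz\to y$, which proves the claim. The same holds with the entries of the chords interchanged.

A cross-section of $W_0^+$ is a planar convex body, so all but countably many boundary rays are smooth. Let $(x,y)$ and $(u,v)$ be chords in $W_0$ with $x$ and $u$ smooth. Choose a smooth $w$ outside the supporting planes at $x$ and at $u$. Then
$$(x,y)\sim(x,w)\sim(u,w)\sim(u,v).$$
Such chords approximate both $(p,p')$ and $(q,q')$. So $(p,p')\sim(q,q')$.

**Step 2. A dichotomy.**

For $\eta>0$, let $\kappa(\eta)$ be the supremum of $\varphi(y)-\psi(y)$ over all $y\in[0,1]$, all $p\in\mathcal A$, and all states $\varphi,\psi$ with $\varphi(p),\psi(p)\le\eta$. Put $\kappa_0=\lim_{\eta\downarrow0}\kappa(\eta)$. We show that if $\kappa_0>0$, then $\kappa(\theta)=1$ for every $\theta>0$.

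Fix $\theta$. For small $\eta$ choose $y,p,\varphi,\psi$ as above with $\varphi(y)-\psi(y)\ge\kappa_0-\eta$. Let $a$ be the minimum of $\chi(y)$ over states $\chi$ with $\chi(p)\le\theta$. Testing on states gives
$$a-p/\theta\le y\le a+\kappa(\theta)+p/\theta.$$
So $v=(y-a+p/\theta)/\kappa(\theta)$ satisfies $0\le v\le1+Kp$, where $K=2/(\theta\kappa(\theta))$.

Take $g$ with $gp=p/(1+K)$ and $g(p')=p'$. Then $gv\in[0,1]$. The states
$$\frac{\varphi g^{-1}}{\varphi(1+Kp)},\qquad\frac{\psi g^{-1}}{\psi(1+Kp)}$$
are at most $(1+K)\eta$ at $p$. Their values at $gv$ differ by at least
$$\frac{\kappa_0-\eta-\eta/\theta}{\kappa(\theta)}-K\eta.$$
Letting $\eta\to0$ gives $\kappa_0\ge\kappa_0/\kappa(\theta)$, so $\kappa(\theta)=1$.

**Step 3. If $\kappa_0>0$, then (S) holds.**

For small $\varepsilon>0$, choose $y,p,\varphi,\psi$ with $\varphi(p),\psi(p)\le\varepsilon^2$ and $\varphi(y)-\psi(y)\ge1-\varepsilon$. Take $g$ with $gp=\varepsilon p$ and $g(p')=p'$. Put $x_1=gy$ and $x_2=g(y')$, so that $x_1+x_2=p'+\varepsilon p$.

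Applying $\varphi$ to $y\le\|x_1\|(p'+p/\varepsilon)$ gives $\|x_1\|\ge(1-\varepsilon)/(1+\varepsilon)$. Using $\psi$ gives the same bound for $x_2$.

Write $r=\lambda u+\mu u'$ with $u\in\mathcal A$, $\lambda>\frac12$ and $\mu>0$. Fix $\theta\in(\frac12,\lambda)$. By Step 1 there is an automorphism $h$ with $h(p')$ within $\varepsilon$ of $u$ and $h1$ within $\varepsilon$ of $1$. Put $d_i=\theta hx_i\ge0$. As $\varepsilon\to0$,
$$\|d_i\|\to\theta,\qquad r-d_1-d_2\to(\lambda-\theta)u+\mu u'\gg0.$$
For small $\varepsilon$, add half of $r-d_1-d_2$ to each $d_i$.

**Step 4. If $\kappa_0=0$, then (T) holds.**

A state $\omega_p$ exists because $\|p\|=1$, and it is unique because $\kappa_0=0$.

By weak* compactness, some state $\rho$ maximizes $\inf_{\mathcal A}\rho$. Let $c\in[0,\frac12]$ be the maximum. Then $\rho(x)\ge c\|x\|$ on $W^+$. We show that $\rho$ is almost invariant under automorphisms that almost fix $1$.

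Let $\|g1-1\|\le\varepsilon<1$, and put $\tilde\rho=\rho g/\rho(g1)$. On $W^+$, both $\rho$ and $\tilde\rho$ dominate $c_\varepsilon\|\cdot\|$, where
$$c_\varepsilon=c\,\frac{1-\varepsilon}{1+\varepsilon}\ge c-\varepsilon.$$
By maximality of $c$, there is $p\in\mathcal A$ with $\rho(p)+\tilde\rho(p)\le2c+\varepsilon$. Then
$$\frac{\rho-c_\varepsilon\omega_p}{1-c_\varepsilon},\qquad\frac{\tilde\rho-c_\varepsilon\omega_p}{1-c_\varepsilon}$$
are states with values at most $6\varepsilon$ at $p$. Hence $|\rho-\tilde\rho|\le\kappa(6\varepsilon)$ on $[0,1]$.

By Step 1, $\rho$ is therefore constant on $\mathcal A$, and the constant must be $\frac12$. So $2\rho(x)\ge\|x\|$ on $W^+$, with equality on the boundary. It follows that $2\rho-\omega_p$ is a state with value $1$ at $p'$, so it equals $\omega_{p'}$. In particular $\omega_{p'}(q')=\omega_p(q)$.

Put $a=\omega_p(q)$. If $gp=\alpha p$ and $g(p')=\beta p'$, then uniqueness gives $\omega_pg=\alpha\omega_p$ and $\omega_{p'}g=\beta\omega_{p'}$. Thus $\|gq\|=2\rho(gq)=\alpha a+\beta(1-a)$. For $\lambda>0$ we obtain
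$$p+q\le1+\lambda\iff q\le\lambda p+(1+\lambda)p'\iff\frac a\lambda+\frac{1-a}{1+\lambda}\le1\iff a\le\lambda^2.$$
The first condition is symmetric in $p$ and $q$. So $\omega_p(q)=\omega_q(p)$. ∎

## 7. Proof of Theorem A

We use the following known facts about a convex σ-SEA [GG; W1, §§3–4].

- It is the unit interval of a norm-complete, monotone σ-complete order unit space $V$.
- The product extends to positive linear maps $L_a=a\&(\cdot)$ on $V$, for all $a\ge0$. These preserve suprema and infima of bounded monotone sequences.
- Any set of pairwise commuting effects lies in a unital subspace isomorphic to $C(Y)$, with $Y$ basically disconnected. For positive $a,b$ in this subspace, $a\&b=ab$ and $L_aL_b=L_{ab}$.
- For an idempotent $p$ and an effect $a$, we have $a\le p\iff p\&a=a\iff p'\&a=0$. Each effect has a least idempotent above it.

Let $\mathcal P$ be the set of idempotents, and put $U_p=L_p$. The last fact gives (P1) and (P3). Orthogonal idempotents commute, so the third fact gives (P2), and it also gives (P4). If $a\gg0$, then $L_a$ is an automorphism with inverse $L_{a^{-1}}$, and $L_a1=a$. So $V$ is spectral and homogeneous.

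By Proposition 9 it suffices to prove (E). The formula $a\&a=a^2$ then follows by approximation with simple elements in $C(Y)$.

Suppose that (E) fails, and take $e,f,s,t,b$ from Proposition 10. The interval $[0,\ell]$ is again a convex σ-SEA, so we may assume that $\ell=1$. We will decompose $V$ over its center and show that (S) holds in every fiber. This will contradict axiom 5.

### Step 1. Central covers

If $c$ is central and $c\wedge e=0$, then $c\le f$. Applying $U_c$ to $t+e\gg0$ gives $c\le t$. Hence $c=0$. The same argument applies to $f$.

For $q\in\mathcal P$, use (iii) to write $\sigma_e(q)=c_1\wedge e$ and $\sigma_f(q)=c_2\wedge f$ with $c_1,c_2$ central. A central projection $c=(c\wedge e)+(c\wedge f)$ is then orthogonal to $q$ iff it is orthogonal to $c_1\vee c_2$. So $\gamma(q)=c_1\vee c_2$ is the least central projection above $q$.

We have $\gamma(e)=\gamma(f)=1$. Also $\gamma(s)=1$, because $t\wedge e=0$. The Boolean algebra of central projections is σ-complete, with $\bigvee c_n=\gamma(\lceil\sum2^{-n}c_n\rceil)$.

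Next we show that for pairwise orthogonal projections $q_1,q_2,q_3$,
$$\gamma(q_1)\wedge\gamma(q_2)\wedge\gamma(q_3)=0.\tag{7.1}$$

Suppose that this meet $c_0$ is nonzero. By Lemma 3 there is a nonzero $w\le q_1\wedge c_0$ with $w\lhd e$ or $w\lhd f$. Say $w\lhd e$. Write $e_0=\sigma_e(w)=c\wedge e$ with $c$ central. Then $e_0\pitchfork w'$, and applying $U_{c'}$ to $e_0+w'\gg0$ gives $w\le c$.

Put $u=c\wedge q_2\le w'$ and $k=u\vee e_0\le c$. By Lemma 2(c), $u=k\wedge w'$. Since $k-e_0\le c\wedge f$, we can write $k=e_0+(d\wedge f)$ with $d\le c$ central.

Now $d\le k$, so $d\wedge w'\le u\le q_2$, and hence $d\perp q_3$. Also $d'\wedge u\le e_0\wedge w'=0$, and hence $c-d\perp q_2$. Therefore $c\perp c_0$. This contradicts $0\ne w\le c\wedge c_0$, and (7.1) follows.

### Step 2. Fibers

Let $X$ be the Stone space of the central projections. It is basically disconnected. Identify central projections with clopen subsets of $X$, and their closed span in $V$ with $C(X)$. For $x\in V$ and $\xi\in X$, put
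$$m(x)(\xi)=\inf\{\lambda: U_cx\le\lambda c\text{ for some clopen }c\ni\xi\}.$$
The map $m$ is sublinear, monotone and $1$-Lipschitz. It is also *local*: if $U_cx=U_cy$, then $m(x)=m(y)$ on $c$.

For simple $x=\sum\lambda_iu_i$ we have $m(x)(\xi)=\max\{\lambda_i:\xi\in\gamma(u_i)\}$. By approximation, for all $x\in V$ and $z\in C(X)$,
$$m(x)\in C(X),\qquad x\le m(x),\qquad m(x+z)=m(x)+z.$$

Fix $\xi$. Let $W$ be the quotient of $V$ by $\{x:m(x)(\xi)=m(-x)(\xi)=0\}$, and write $\bar x$ for the image of $x$. Declare $\bar x\le0$ when $m(x)(\xi)\le0$. Then $W$ is an order unit space. Every positive map that commutes with all central compressions induces a positive map on $W$. A projection $q$ has $\bar q\ne0$ iff $\xi\in\gamma(q)$.

By (7.1), the images of a chain of projections take at most one value other than $0$ and $1$. So by (P4), every element of $W$ is a linear combination of $\bar q$ and $\bar q'$ for a single projection $q$. Consequently
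$$\mathcal A=\{\bar q:q\in\mathcal P\}\setminus\{0,1\}.$$
This set contains $\bar e$. The automorphisms $L_{\alpha q+\beta q'}$ and their inverses descend to $W$, so Proposition 11 applies.

Suppose that (T) holds. If $\bar q\in\mathcal A$, then by (7.1) every subprojection of $q$ has image $0$ or $\bar q$. So $V_q$ has image $\mathbb R\bar q$. By the uniqueness in (T), $U_q$ induces the map $x\mapsto\omega_{\bar q}(x)\bar q$.

We have $\bar s\ne0$. Also $\bar s\ne1$, since otherwise $\bar b=0$, contrary to (i). Thus $\bar b=\beta\bar s'$ for some real $\beta$. Put $a=\omega_{\bar e}(\bar s)$. By (T), the image of $U_s(U_e-U_f)b$ is
$$\beta\big[\omega_{\bar e}(\bar s')\,\omega_{\bar s}(\bar e)-\omega_{\bar e'}(\bar s')\,\omega_{\bar s}(\bar e')\big]\bar s=\beta\big[(1-a)a-a(1-a)\big]\bar s=0.$$
This contradicts (i). So (S) holds in every fiber.

### Step 3. A decreasing sequence that stays large

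Call $r\in V$ *large* if $r\gg0$ and $m(r)>\frac12$ everywhere on $X$. Let $r$ be large. By (S), for each $\xi$ there is $d\in V$ such that the inequalities
$$m(d)>\tfrac12,\qquad m(r-d)>\tfrac12,\qquad m(-d)<0,\qquad m(d-r)<0$$
hold at $\xi$, and hence near $\xi$. Gluing over a finite clopen partition gives one $d$ for which they hold everywhere. So $r$ is a sum of two large elements.

Starting from $1$ and iterating, we get large elements $d_1,d_2,\dots$ whose partial sums are at most $1$. Put $b_n=\sup_N\sum_{k=n}^Nd_k$. Then
$$1\ge b_n\downarrow0,\qquad m(b_n)\ge\tfrac12.\tag{7.2}$$

### Step 4. Maxima are attained

*For every $x\in V$ there is a projection $q\ne0$ with $U_q(m(x)-x)=0$.*

Let $(t_\lambda)$ be a resolution of $v=m(x)-x\ge0$. We may assume that $v\ne0$. For $\lambda>0$ we have $v\ge\lambda t_\lambda'$, while $m(-v)=0$. Hence $\gamma(t_\lambda)=1$.

Choose $\mu>0$ with $t_\mu'\ne0$, and put $q=\gamma(t_\mu')\wedge t_\mu\ne0$. For $0<\lambda<\mu$, apply (7.1) to $t_\lambda$, $t_\mu-t_\lambda$ and $t_\mu'$. It gives $q\le t_\lambda$. Thus $0\le U_qv\le\lambda q$ for all small $\lambda>0$, and so $U_qv=0$.

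### Step 5. The contradiction

We show that (7.2) is incompatible with Step 4. The argument is modeled on the proofs of James's theorem and Simons's inequality.

Let $\mathcal B$ be the set of sums $\sum_jU_{c_j}b_{n_j}$, where $(c_j)$ is a countable family of disjoint clopen sets with dense union. The sum means the supremum of the partial sums, and its image under $U_{c_j}$ is $U_{c_j}b_{n_j}$.

By the properties of $m$, an inequality in $V$ holds as soon as it holds after applying each $U_{c_j}$. Passing to common refinements, we see that $\mathcal B$ is downward directed. It contains every $b_n$, and each $y\in\mathcal B$ satisfies $0\le y\le1$ and $m(y)\ge\frac12$.

*Given $v\in V$ and $\lambda,\varepsilon>0$, there is $y\in\mathcal B$ with*
$$m(v+\lambda y)\le m(v+\lambda\tilde y)+\varepsilon\qquad\text{for all }\tilde y\in\mathcal B.\tag{7.3}$$

To see this, note that the functions $h_n=m(v+\lambda b_n)$ decrease and are uniformly bounded. So the zero sets
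$$F_n=\{\xi:h_n(\xi)\le h_k(\xi)+\varepsilon\text{ for all }k\}$$
increase and cover $X$. Their interiors are clopen, and have dense union by Baire's theorem. Put $F_0=\emptyset$, $c_n=\operatorname{int}F_n\setminus\operatorname{int}F_{n-1}$ and $y=\sum U_{c_n}b_n$. Then (7.3) holds on a dense set by locality, and hence everywhere. It remains true when $y$ is decreased within $\mathcal B$.

Now choose recursively $y_1\ge y_2\ge\cdots$ in $\mathcal B$, with $y_k\le b_k$, such that $y_k$ satisfies (7.3) for
$$v=v_k=\sum_{j<k}2^{-j}y_j,\qquad\lambda=2^{1-k},\qquad\varepsilon=4^{-k-1}.$$
Put $x=\sum_{j\ge1}2^{-j}y_j$ and $u_k=v_k+2^{1-k}y_k$.

For $N\ge k$ we have $x\ge v_k+2^{1-k}y_N-2^{-N}$. Letting $N\to\infty$, we obtain
$$m(x)\ge m(u_k)-4^{-k-1},$$
and, from the case $k=1$, also $m(x)\ge\frac12$. Therefore
$$2^{-k}(y_k-y_{k+1})\le u_k-x\le m(x)-x+4^{-k-1}.$$

Take $q$ from Step 4 for this $x$. Then $U_q(y_k-y_{k+1})\le2^{-k-2}q$. Summing over $k<N$ gives
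$$U_qy_1\le\tfrac14q+U_qb_N.$$
By axiom 5, $U_qb_N\downarrow0$. So $U_qy_1\le\frac14q$. On the other hand,
$$U_qy_1\ge U_qx=U_q\,m(x)\ge\tfrac12q.$$
Since $q\ne0$, this is a contradiction. Hence (E) holds, and the first assertion of Theorem A is proved.

### The converse

By [W3], the formula $a\&b=Q_{\sqrt a}\,b$ satisfies axioms 1–4 in any JB-algebra, and $a\mid b$ holds iff the multiplication operators $T_a$ and $T_b$ commute.

For $\lambda>\|y\|$ we have $T_y=(Q_{\lambda+y}-Q_{\lambda-y})/4\lambda$. So every operator in the algebra generated by the $T_y$ is a linear combination of order automorphisms. Such an operator is a difference of two positive maps that preserve monotone limits.

Apply this to $Q_{\sqrt a}$, and to the maps $b\mapsto[T_a,T_b]x=(T_aT_x-T_{a\circ x})b$. In a monotone σ-complete JB-algebra this gives axiom 5. ∎

## 8. The exceptional example, and synaptic algebras

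### Proof of Theorem C

In finite dimensions every strictly convex homogeneous cone is a Lorentz cone (see [IL]). We construct an infinite-dimensional one that is not.

Let $I=\mathbb R\times\mathbb R$, let $c_i$ be the first coordinate of $i\in I$, and let $H=\ell^2(I)$. Put $\phi(x)=x^2+\max(x,0)^2$, with derivative $\dot\phi$, and define
$$F(h)=\sum_{i\in I}\big[\phi(c_i+h_i)-\phi(c_i)-\dot\phi(c_i)h_i\big].$$
Then $\|h\|^2\le F(h)\le2\|h\|^2$, and $F$ is continuous and strictly convex. Order $V=\mathbb R^2\oplus H$ by the closed cone
$$V^+=\{(\alpha,\beta,h):\beta>0,\ \alpha\ge\beta F(h/\beta)\}\cup\{(\alpha,0,0):\alpha\ge0\},$$
and take $1=(1,1,0)$. This cone lies between the Lorentz cones $\alpha\beta\ge2\|h\|^2$ and $\alpha\beta\ge\|h\|^2$ (with $\alpha,\beta\ge0$). So $V$ is a complete order unit space.

*$V$ is spectral.* By strict convexity, the sum of two nonproportional positive elements is $\gg0$. Put $\mathcal P=\mathcal A\cup\{0,1\}$, $U_0=0$ and $U_1=I$. For $p\in\mathcal A$, choose a state $\omega_p$ with $\omega_p(p)=1$, and put $U_px=\omega_p(x)p$. The only positive elements annihilated by $\omega_p$ are the multiples of $p'$. Since every element has the form $\lambda p+\mu p'$, (P1)–(P4) follow.

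*$V$ is homogeneous.* Let $k\in H$ and $\lambda>0$. As $k$ has countable support, the family $((c_i+k_i)/\lambda)_{i\in I}$ takes every real value continuum many times. It is therefore a rearrangement of $(c_i)$. Since $\phi$ is positively homogeneous of degree two, there is a coordinate permutation $\pi$ with
$$F(k+\lambda h)=F(k)+\lambda\langle v,h\rangle+\lambda^2F(\pi h),$$
where $v_i=\dot\phi(c_i+k_i)-\dot\phi(c_i)$ defines $v\in H$. Hence
$$(\alpha,\beta,\pi h)\mapsto\big(\lambda^2\alpha+\beta F(k)+\lambda\langle v,h\rangle,\ \beta,\ \beta k+\lambda h\big)$$
is an order automorphism. It sends $1$ to $(\lambda^2+F(k),1,k)$. Up to a positive scalar, every interior point of the cone has this form.

*$V$ is not a JB-algebra.* Suppose it were. By homogeneity we may take its unit to be $1$. The element $p=(1,0,0)$ is an extreme point of $[0,1]$, so it is an idempotent. It spans an extreme ray, so $Q_px=\omega(x)p$ for a state $\omega$ with $\omega(p)=1$.

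Positivity of $\omega$ on all the elements $(2\|h\|^2,1,h)$ forces $\omega(\alpha,\beta,h)=\alpha$. Similarly $Q_{p'}(\alpha,\beta,h)=\beta p'$. So the positive map $Q_{p-p'}=2(Q_p+Q_{p'})-I$ is
$$(\alpha,\beta,h)\mapsto(\alpha,\beta,-h).$$
This makes $F$ even. But for a standard basis vector $h$ at an index with $c_i=0$, we have $F(h)=2$ and $F(-h)=1$. ∎

### Proof of Corollary D

A synaptic algebra is homogeneous, because for $a\gg0$ the map $x\mapsto a^{1/2}xa^{1/2}$ is an order automorphism [F, Theorems 4.2 and 7.2].

Conversely, let $V$ be complete, spectral and homogeneous, with no nonzero abelian projection. By Theorem B it is a JB-algebra. By the Alfsen–Shultz–Størmer theorem [HS, §7.2], $V$ has a closed ideal $J$ such that $V/J$ is a JC-algebra and the homomorphisms of $J$ onto the Albert algebra $H_3(\mathbb O)$ separate the points of $J$.

Suppose that $J\ne0$. Closed ideals are hereditary, so $J$ contains a projection $q\ne0$. Choose noncommuting projections $u,r\le q$. Applying Lemma 3 twice inside $r-(r\wedge u)-(r\wedge u')$ gives a nonzero $w\le q$ with $w\lhd u$ and $w\lhd q-u$.

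Both $(q-w)+u$ and $(q-w)+(q-u)$ then dominate a positive multiple of $q$. For every homomorphism $\pi$ of $J$ onto $H_3(\mathbb O)$, subadditivity of rank gives
$$2\operatorname{rank}\pi(w)\le\operatorname{rank}\pi(q)\le3.$$
Repeating this with $w$ in place of $q$ produces a nonzero projection in $J$ annihilated by every $\pi$, which is impossible. So $J=0$.

Thus $V$ is a norm-closed unital Jordan algebra of self-adjoint operators on a Hilbert space. With the bounded operators as enveloping algebra, all the axioms SA1–SA9 of [F] are standard except SA7. That axiom asks, for each $a\in V$, for a projection $p\in V$ such that $ab=0\iff pb=0$ for all $b\in V$.

Take $p=\lceil a^2\rceil$. If $pb=0$, then $ab=0$, because $a^2\le\|a\|^2p$. Suppose that $ab=0$, and let $(t_\lambda)$ be a resolution of $a^2$. For $\lambda>0$ we have $\lambda t_\lambda'\le a^2$, so $t_\lambda'b=0$ and $t_\lambda'\perp\lceil b^2\rceil$. Since $a^2\le\lambda+\|a\|^2t_\lambda'$, it follows that $U_{\lceil b^2\rceil}a^2=0$. Hence $p\perp\lceil b^2\rceil$, and $pb=0$. ∎
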